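\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{A short proof of the analyticity of branch sets\\ of two-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a two-valued function which minimizes Dirichlet energy, or is $C^{1,\mu}$ and harmonic, or is $C^{1,\mu}$ and has a stationary graph. Suppose that the frequency, restricted to the branch set, is continuous at some point. A theorem of Krummel says that near this point the frequency is a constant $1/2+k$ and the branch set is a real analytic submanifold of codimension two. We give a short proof which treats the three classes together. Integer frequencies are excluded by lifting a map into a projective space. Decay to a cylindrical tangent function comes from one blow-up argument and a Liouville theorem, without the a priori estimates of Simon and Krummel--Wickramasekera. Analyticity comes from one linear estimate and Angenent's parameter trick, without a Legendre transformation.
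\end{abstract}

\tableofcontents

\section{Introduction}

A two-valued function on an open set $\Omega\subseteq\R^n$, $n\geq 2$, assigns to each $X\in\Omega$ an unordered pair $u(X)=\{u_1(X),u_2(X)\}$ of points of $\R^m$. The usual distance between such pairs is denoted by $\mathcal G$. The \emph{branch set} $\B_u$ consists of the points having no neighborhood on which the two values can be labelled so as to give two $C^1$ functions. We write
\[
u_a=\tfrac12(u_1+u_2),\qquad v=\{\pm\tfrac12(u_1-u_2)\}
\]
for the average and the symmetric part of $u$. Throughout, $u$ belongs to one of the following classes, where $\mu\in(0,1]$.

\medskip
\noindent\textbf{(a) Dirichlet energy minimizers.} The function $u$ is in $W^{1,2}$, and no two-valued competitor which agrees with $u$ outside a compact subset of $\Omega$ has smaller Dirichlet energy.

\medskip
\noindent\textbf{(b) $C^{1,\mu}$ harmonic functions.} The function $u$ is in $C^{1,\mu}$, and near each point outside $\B_u$ it is a pair of harmonic functions.

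\medskip
\noindent\textbf{(c) $C^{1,\mu}$ stationary graphs.} The function $u$ is in $C^{1,\mu}$, and its graph $\mathcal M$, counted twice where $u_1=u_2$, is a stationary varifold in $\Omega\times\R^m$. The singular set of $\mathcal M$ is then the part of $\mathcal M$ above $\B_u$ \cite[Section 2.3]{KW21}.

\medskip
These functions model minimal submanifolds near branch points of multiplicity two. The bound $\dim\B_u\leq n-2$ is due to Almgren \cite{Alm} in case (a) and to Simon and Wickramasekera \cite{SW} in cases (b) and (c). Krummel and Wickramasekera \cite{KW13,KW21} proved that $\B_u$ is rectifiable by adapting Simon's analysis of cylindrical tangent cones \cite{Sim93}. Building on that work, Krummel \cite{Kru} obtained the following theorem. The purpose of this paper is to give a simpler proof of it and of its more precise forms below, all of which are due to him.

\begin{thm}\label{thm:dense}
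In each of the cases (a), (b), (c), some relatively open dense subset of $\B_u$ is a real analytic submanifold of dimension $n-2$.
\end{thm}

The whole of $\B_u$ need not be a submanifold. For instance, $\{\pm(z_1z_2)^{3/2}\}$ on $\C^2$ belongs to all three classes and branches along $\{z_1z_2=0\}$. The exceptional point is detected by Almgren's \emph{frequency}
\begin{equation}\label{eq:freq}
\N_u(Y)=\lim_{\rho\downarrow0}\frac{\rho\int_{B_\rho(Y)}|Dv|^2}{\int_{\partial B_\rho(Y)}|v|^2},\qquad Y\in\B_u,
\end{equation}
which in this example is $3$ at the origin and $3/2$ elsewhere. In case (c) one computes \eqref{eq:freq} after writing $\mathcal M$ as a graph over its tangent plane at the point above $Y$. We always regard $\N_u$ as a function on $\B_u$.

\begin{thm}\label{thm:structure}
For $k=0,1,2,\ldots$ let $\Gamma_{1/2+k}$ be the set of points of $\B_u$ near which $\N_u\equiv 1/2+k$. Let $\mathcal J$ be the set of $Y\in\B_u$ such that, for some $k$, $Y$ is a limit point of $\Gamma_{1/2+k}$ and $\N_u(Y)>1/2+k$. Then
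\[
\B_u=\mathcal J\cup\bigcup_{k\geq0}\Gamma_{1/2+k},
\]
and each $\Gamma_{1/2+k}$ is a real analytic submanifold of dimension $n-2$. In cases (b) and (c), $\Gamma_{1/2}=\emptyset$. In case (c), the part of $\mathcal M$ above $\Gamma_{1/2+k}$ is also a real analytic submanifold.
\end{thm}

Both theorems follow from three local results. In each of them we assume that
\begin{equation}\label{eq:hyp}
\N_u\text{ is continuous at }Y_0\in\B_u,\qquad\text{and we put }\alpha=\N_u(Y_0).
\end{equation}
Since $\N_u$ is upper semicontinuous, this holds in particular when $\N_u$ has a local minimum at $Y_0$, which is the hypothesis used in \cite{Kru}.

\begin{thm}\label{thm:half}
If \eqref{eq:hyp} holds, then $\alpha=1/2+k$ for some integer $k\geq0$.
\end{thm}

The point is to exclude integers. In \cite{Kru} this is done by extending Simon's estimates through an induction on the dimension of the spine. We need no rate of decay. If $\alpha$ is an integer, then on every small ball near $Y_0$ the function $v$ is close to $\{\pm p\}$ for a polynomial $p$. The set of these balls is simply connected, so the sign of $p$ can be chosen continuously, and this labels the two values of $v$. The idea is borrowed from the lifting of VMO maps by Brezis and Nirenberg \cite{BN}.

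\begin{thm}\label{thm:decay}
Suppose that \eqref{eq:hyp} holds, and in case (c) write $\mathcal M$ over its tangent plane at the point above $Y_0$. Then near $Y_0$ we have $\N_u\equiv\alpha$, and $\B_u$ is a $C^{1,1/4}$ submanifold of dimension $n-2$. For $Y\in\B_u$ and $X$ near $Y_0$,
\[
\mathcal G\big(v(X),\{\pm\re(c_Y\zeta_Y(X)^\alpha)\}\big)\leq C|X-Y|^{\alpha+1/8},
\]
where $c_Y\in\C^m\setminus\{0\}$ and $\zeta_Y$ is a complex valued affine function whose zero set is the tangent plane to $\B_u$ at $Y$. These tangent functions depend H\"older continuously on $Y$.
\end{thm}

In \cite{Kru} this is deduced from the excess decay theorems of \cite{KW13,KW21}, whose main difficulty is to show that the excess does not concentrate near the axis. We use neither paper's estimates. Under \eqref{eq:hyp}, $v$ is nearly cylindrical around \emph{every} nearby branch point at \emph{every} small scale. We can therefore blow up at a point and scale where a weighted excess is almost largest, as in Simon's proof of the Schauder estimates \cite{Sim97}. The behavior near the axis is then controlled by the choice itself. For $\alpha=1/2$ a boundary condition on the axis is also needed. As in \cite{KW13}, it comes from inner variations.

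\begin{thm}\label{thm:analytic}
If \eqref{eq:hyp} holds, then $\B_u$ is real analytic near $Y_0$. In case (c), so is the part of $\mathcal M$ above $\B_u$.
\end{thm}

The route taken in \cite{Kru} is a partial Legendre transformation in the manner of \cite{KNS}, built from derivatives of $v$ of order $\alpha-1/2$. It is followed by a Schauder theory for a degenerate system and by estimates for derivatives of all orders. We instead straighten $\B_u$ by an explicit map and slide the solution along $\B_u$ with a parameter $t$. The resulting family solves a polynomial equation in a Banach space, so one a priori estimate for the linearization shows that it is analytic in $t$. This use of a parameter is due to Angenent \cite{Ang}; Koch, R\"uland and Shi \cite{KRS} use it, after a Legendre transformation, for thin obstacle problems. Our linear estimate needs only the maximum principle, the Newtonian potential and interior Schauder estimates.

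The closest recent work is that of Li, Parise and Zhang \cite{LPZ}. They prove that the branch set of a $\mathbb Z_2$-harmonic spinor on a manifold is smooth, or analytic for analytic data, near points of frequency $1/2$. Their proof keeps Simon's method and the Legendre transformation, and replaces the Schauder theory by a Campanato iteration. For such spinors, Taubes \cite{Tau} had already used the points of continuity of the frequency to find an open dense part of the zero set lying in Lipschitz graphs; see the summary in \cite{CH}. Stanbury \cite{Sta} has shown that $C^1$ can replace $C^{1,\mu}$ in class (b).

Apart from textbook elliptic theory, we rely only on the basic facts (F1) and (F2) stated at the start of the next section.

\section{Frequency functions and blow-ups}\label{sec:freq}

Expressions such as $|v|$, $v\otimes v$ and $v\cdot Dv$ are computed on either branch of $v$, and differential equations are meant for each branch. The dot product on $\C^m$ is bilinear. We use the following known results.

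\begin{itemize}
\item[(F1)] (\cite[Chapter 2]{Alm}, \cite[Chapter 3]{DLS}.) In case (a), $u$ is locally H\"older continuous, $u_a$ is harmonic and $v$ is minimizing. A symmetric minimizer $w$ satisfies
\[
\int |Dw|^2\chi+w\cdot D_iw\,D_i\chi=0,\qquad
\int\big(D_iw\cdot D_jw-\tfrac12|Dw|^2\delta_{ij}\big)D_i\xi^j=0
\]
for all test functions $\chi,\xi^j$. If its domain is connected and $w\not\equiv0$, its zero set has dimension at most $n-2$. Locally uniform limits of minimizers are minimizers.

\item[(F2)] (\cite[Lemma 4.1, Theorems 7.1 and 7.4]{SW}; see also \cite[Section 2]{KW21}.) In case (b), $v$ is locally $C^{1,1/2}$. In case (c), if $\|u\|_{C^{1,\mu}(B_1)}$ is small enough, then $u_a\in C^{1,1}(B_{1/2})$ and $v\in C^{1,1/2}(B_{1/2})$. Away from $\B_u$, the two branches of $u$ are real analytic solutions of the minimal surface system.
\end{itemize}

We work near a branch point, which we take to be the origin, and put $\B=\B_u$ and $d=\dist(\cdot,\B)$. In cases (a) and (b) we replace $u$ by $v$, so that $u_a=0$. In case (c) we move $\mathcal M$ rigidly so that $u(0)=0$ and $Du(0)=0$, and then (F2) applies near $0$ by scaling. In all cases $v=0$ on $\B$, and in cases (b) and (c) also $Dv=0$ on $\B$. By analytic continuation, the two branches can be labelled on any simply connected open set disjoint from $\B$.

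\medskip
\noindent\textbf{The equations.} The minimal surface system is $a^{ij}(Du)D_{ij}u=0$, where $a(P)$ is the adjugate matrix of $\Id+P^TP$. Thus $a$ is a polynomial with $a(0)=\Id$ and $Da(0)=0$. Define $\bar a$ and $\tilde a$ by $\bar a\pm\tilde a=a(Du_a\pm Dv)$. Off $\B$ we then have
\begin{equation}\label{eq:system}
\bar a^{ij}D_{ij}v+\tilde a^{ij}D_{ij}u_a=0,\qquad \bar a^{ij}D_{ij}u_a+\tilde a^{ij}D_{ij}v=0 .
\end{equation}
In cases (a) and (b) the same holds with $\bar a=\Id$ and $\tilde a=0$.

In cases (b) and (c), (F2) shows that the gradient of each branch of $u$ oscillates by $O(d(X)^{1/2})$ on $B_{d(X)}(X)$. Interior estimates therefore give
\begin{equation}\label{eq:whitney}
|Dv|\leq Cd^{1/2},\qquad |D^jv|+|D^ju_a|\leq C_jd^{3/2-j}\quad(j\geq2).
\end{equation}
In particular $Dv\otimes Dv$ is Lipschitz, and hence so is $\bar a$. Since $\tilde a$ is odd in $Dv$ and $D^2u_a$ is bounded, the first equation in \eqref{eq:system} is a linear system for $v$ with bounded first order coefficients. We may write it as
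\begin{equation}\label{eq:div}
D_i(\bar a^{ij}D_jv)=f,\qquad |f|\leq C|Dv|.
\end{equation}

\noindent\textbf{Monotonicity.} The next lemma is the formula of Almgren and of Garofalo and Lin \cite{GL}, which was adapted to case (c) in \cite[Section 8]{SW}. We include a proof of the form that we need. For $Y\in\B$ near $0$ put $\Lambda_Y=\bar a(Y)^{1/2}$, and use the coordinates $X\mapsto Y+\Lambda_YX$, in which $\bar a(0)=\Id$. Put $\omega=\bar aX\cdot X/|X|^2$ and $\xi=\bar aX/\omega$, and define
\[
H=\int_{\partial B_\rho}\omega|v|^2,\qquad
I=\frac1\rho\int_{\partial B_\rho}\omega\,v\cdot D_\xi v,\qquad
N(Y,\rho)=\frac{\rho I}{H},\qquad h(Y,\rho)=(\rho^{1-n}H)^{1/2}.
\]

\begin{lemma}\label{lem:mono}
For $Y\in\B$ near $0$ and small $\rho>0$ we have $H>0$ and $N\geq-C\rho$, and $N$ is continuous in $(Y,\rho)$. Moreover, with primes denoting $\partial/\partial\rho$,
\[
\frac{\rho h'}{h}=N+O(\rho),\qquad
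\big(e^{C\rho}(1+N)\big)'\geq\Theta:=\frac1{\rho H}\int_{\partial B_\rho}\omega\,|D_\xi v-Nv|^2 .
\]
\end{lemma}

\begin{proof}
Put $e=\bar a^{ij}D_iv\cdot D_jv$, $\mathcal D=\int_{B_\rho}e$ and $J=\rho^{-2}\int_{\partial B_\rho}\omega|D_\xi v|^2$. Then
\[
I=\mathcal D+\int_{B_\rho}v\cdot f,\qquad
H'=\frac{n-1}\rho H+2I+O(H),\qquad
\mathcal D'=\frac{n-2}\rho\mathcal D+2J+O(\mathcal D).
\]
In case (a) these identities hold for a.e.\ $\rho$ by (F1), with no error terms, and we take $I=\mathcal D$ for all $\rho$. In the other cases, note that $D\xi=\Id+O(|X|)$ and apply the divergence theorem to
\[
v\cdot\bar aDv,\qquad |v|^2\bar aX/|X|,\qquad e\,\xi-2D_\xi v\cdot\bar aDv .
\]
These vector fields are Lipschitz and vanish on $\B$, so their divergences vanish a.e.\ on $\B$, and off $\B$ we use \eqref{eq:div}. The formula for $h'$ and the continuity of $N$ follow once we know that $H>0$.

The inequality $\int_{B_\rho}|v|^2\leq C(\rho H+\rho^2\mathcal D)$ gives $|I-\mathcal D|\leq C(H+\rho\mathcal D)$, so $\mathcal D\leq 2I+CH$ for small $\rho$. If $H=0$, then $v\equiv0$ on $B_\rho$, which contradicts $Y\in\B$. Hence $H>0$, $N\geq-C\rho$ and $\rho\mathcal D/H\leq C(1+N)$. Since $I'=\mathcal D'+O((H\mathcal D')^{1/2})$ and $\Theta=\rho J/H-N^2/\rho$, we find
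\[
N'=2\Theta+O(1+N)+O\big((\rho^2\mathcal D'/H)^{1/2}\big),\qquad
\rho^2\mathcal D'/H\leq C(1+N)^2+2\rho\Theta .
\]
Therefore $N'\geq\Theta-C(1+N)$.
\end{proof}

The limit $\N(Y)=N(Y,0+)$ thus exists and is upper semicontinuous on $\B$. It is the order of vanishing of $v$, in the sense that $\int_{B_\rho(Y)}|v|^2=\rho^{n+2\N(Y)+o(1)}$. So $\N>0$ always, and $\N\geq3/2$ in cases (b) and (c).

We check that $\N=\N_u$. This is clear in cases (a) and (b), and in case (c) it is clear at a point where the tangent plane is horizontal. For a Lipschitz two-valued graph of small slope, a small rotation of $\R^{n+m}$ changes $|v|$, regarded as a function on the graph, by a bounded factor. So the order of vanishing does not change when we rotate to make the tangent plane at a nearby branch point horizontal.

\begin{proof}[Proof of Theorems \ref{thm:dense} and \ref{thm:structure}, assuming Theorems \ref{thm:half}--\ref{thm:analytic}]
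By the three local theorems, the set of points of continuity of $\N_u$ is $\Gamma=\bigcup_k\Gamma_{1/2+k}$, and it is relatively open and has the stated regularity. By Baire's theorem, the points of continuity of an upper semicontinuous function on $\B_u$ are dense. If $Y\in\B_u\setminus\Gamma$, then for some $\delta>0$ the point $Y$ lies in the closure of the relatively open set $\{\N_u<\N_u(Y)-\delta\}$. The set $\Gamma$ is dense in this set, and only finitely many $\Gamma_{1/2+k}$ meet it. Hence $Y\in\mathcal J$.
\end{proof}

\noindent\textbf{A flux inequality.} Write $X=(z,y)\in\C\times\R^{n-2}$, $z=re^{i\theta}$ and $S=\{z=0\}$. For a symmetric two-valued function $w$ put
\[
\Res[w](r,y)=\oint_{|z|=r}w_z\cdot w_z\,dz .
\]
Let $\eta\in C_c^\infty(\R^{n-2})$, and let $w$ be a minimizer with no branch points near $\{r=s,\ y\in\spt\eta\}$. In the second identity of (F1) take $\xi=\eta(y)\chi(r)e$, where $e\in\C$ is constant and $\chi$ tends to the characteristic function of $\{r<s\}$. For $e',e\in\C$ we have
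\[
D_{e'}w\cdot D_ew-\tfrac12|Dw|^2\langle e',e\rangle=2\re(e'e\,w_z\cdot w_z)-\tfrac12|D_yw|^2\langle e',e\rangle .
\]
Taking $e'=e^{i\theta}$ and $e=1,i$, we obtain
\begin{equation}\label{eq:flux}
\Big|\int\eta(y)\,\Res[w](s,y)\,dy\Big|\leq C_\eta\int_{\{r<s,\ y\in\spt\eta\}}|Dw||D_yw|+C_\eta\int_{\{r=s,\ y\in\spt\eta\}}|D_yw|^2 .
\end{equation}
Since $\Res[\re(cz^{1/2})]=\pi i\,c\cdot c/8$, this recovers the known fact \cite{MW} that $\{\pm\re(cz^{1/2})\}$ can be minimizing only if $c\cdot c=0$.

\medskip
\noindent\textbf{Blow-ups.} From now on \eqref{eq:hyp} holds with $Y_0=0$. Whenever we consider pairs $(Y,\rho)$ near $0$, it is understood that $Y\in\B$ and $\rho>0$. By Lemma \ref{lem:mono},
\begin{equation}\label{eq:pinch}
N(Y,\rho)\to\alpha\qquad\text{as }(Y,\rho)\to0 .
\end{equation}
Indeed, the lower bound follows from $\N(Y)\to\alpha$, and the upper bound follows by comparison with $N(Y,\rho_1)$ for a small fixed $\rho_1$. Define
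\[
v_{Y,\rho}(X)=\frac{v(Y+\rho\Lambda_YX)}{h(Y,\rho)},\qquad \B_{Y,\rho}=\rho^{-1}\Lambda_Y^{-1}(\B-Y).
\]
By \eqref{eq:system} and \eqref{eq:whitney},
\begin{equation}\label{eq:rescaled}
\Delta v_{Y,\rho}=\rho^{1/2}\mathcal Lv_{Y,\rho}\qquad\text{off }\B_{Y,\rho}.
\end{equation}
Here $\mathcal L$ is a linear second order operator, which is zero in cases (a) and (b). On the set $\{|X|\leq R,\ \dist(X,\B_{Y,\rho})\geq1/R\}$, its coefficients and each of their derivatives are bounded independently of $(Y,\rho)$.

\begin{lemma}\label{lem:blowup}
Let $(Y_j,\rho_j)\to0$, and write $v_j=v_{Y_j,\rho_j}$, $\B_j=\B_{Y_j,\rho_j}$ and $d_j=\dist(\cdot,\B_j)$. Along a subsequence, $\B_j$ converges locally in Hausdorff distance to a set $\B_\infty$, and $v_j$ converges locally uniformly to a function $\varphi$. The branches converge smoothly away from $\B_\infty$. One of the following holds.
\begin{itemize}
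\item[(i)] $\alpha$ is an integer, and $\varphi=\{\pm p\}$ for a nonzero polynomial $p$ of degree $\alpha$.
\item[(ii)] $\alpha-1/2$ is an integer, and after a rotation $\B_\infty=S$ and $\varphi=\{\pm\re(cz^\alpha)\}$ with $c\in\C^m\setminus\{0\}$. If $\alpha=1/2$, then $c\cdot c=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $R\geq1$ and $0<\delta<\alpha$, and let $j$ be large. By \eqref{eq:pinch} and the formula for $h'$, the function $h(Y,\cdot)$ is doubling, and so $h(Y,\rho)^2$ is comparable to the mean of $|v|^2$ on $B_\rho(Y)$. Comparing nested balls and using \eqref{eq:pinch} again, we get
\begin{equation}\label{eq:growth}
h(Y,s\rho_j)\leq C(R,\delta)\,s^{\alpha-\delta}h(Y_j,\rho_j)\qquad\text{for }Y\in\B\cap B_{R\rho_j}(Y_j),\ 0<s\leq R .
\end{equation}
Apply this at the nearest branch point, and use interior estimates for \eqref{eq:rescaled}. The result is
\begin{equation}\label{eq:pointwise}
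|v_j|+d_j|Dv_j|\leq C(R,\delta)\,d_j^{\alpha-\delta}\qquad\text{on }B_R\setminus\B_j .
\end{equation}
This gives the stated convergence. The limit $\varphi$ is continuous, vanishes on $\B_\infty\ni0$, and is harmonic off $\B_\infty$. It is not identically zero, because $\int_{\partial B_1}|\varphi|^2=1$.

By Lemma \ref{lem:mono} and \eqref{eq:pinch}, $\int_0^{R\rho_j}\Theta\,d\rho\to0$ uniformly for centers $Y$ as in \eqref{eq:growth}. Hence
\[
(X-Z)\cdot D\varphi=\alpha\varphi\qquad\text{off }\B_\infty,\quad\text{for every }Z\in\B_\infty .
\]
Taking $Z=0$ and subtracting, we get $X\cdot D\varphi=\alpha\varphi$ and $Z\cdot D\varphi=0$ off $\B_\infty$. As $\varphi$ is continuous and zero on $\B_\infty$, it is homogeneous of degree $\alpha$ and invariant under translation along the span $S'$ of $\B_\infty$. In particular $\varphi=0$ on $S'$, so $S'\neq\R^n$.

If $S'$ were a hyperplane, harmonicity would force $\alpha=1$. We would then be in case (a), and $\varphi$ would be a minimizer vanishing on a hyperplane, contrary to (F1). So $\dim S'\leq n-2$. If the branches of $\varphi$ can be labelled on $\R^n\setminus S'$, then $S'$ is a removable singularity and (i) holds. Otherwise $\dim S'=n-2$ and $\B_\infty=S'$. After a rotation $\varphi=\pm r^\alpha\phi(\theta)$, where $\phi''+\alpha^2\phi=0$ and $\phi(\theta+2\pi)=-\phi(\theta)$. This gives (ii). The last assertion follows from \eqref{eq:flux}, since $\alpha=1/2$ occurs only in case (a).
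\end{proof}

\section{Integer frequency and proof of Theorem \ref{thm:half}}

By Lemma \ref{lem:blowup}, we need only obtain a contradiction from the assumption that $\alpha$ is an integer.

Let $\mathcal P$ be the unit sphere, for the norm of $L^2(B_1)$, in the space of $\R^m$-valued polynomials of degree at most $\alpha$. For polynomials $p\neq0$ and $q$, the identity $p\otimes p=q\otimes q$ implies $q=\pm p$, and $p\otimes q+q\otimes p=0$ implies $q=0$. So $p\mapsto p\otimes p$ embeds the projective space $\mathcal P/\pm$ smoothly in $L^2(B_1)$. The nearest point projection onto its image is therefore defined and continuous near that image.

For small $\varrho>0$ consider
\[
\mathcal U=\big(B_\varrho\times[0,\varrho)\big)\setminus(\B\times\{0\}).
\]
This set is star-shaped about $(0,\varrho/2)$. For $(X,s)\in\mathcal U$ put $\rho=s+d(X)/2>0$, and let $v^{X,s}$ be the function $v(X+\rho\,\cdot)$, normalized in $L^2(B_1)$. There is a branch point within distance $2\rho$ of $X$. So Lemma \ref{lem:blowup} shows that, as $\varrho\to0$, the functions $v^{X,s}$ become uniformly close to functions $\{\pm p\}$ with $p\in\mathcal P$. When $s=0$, the rescaled branch set does not meet $B_2$, and the lemma shows that each of the two branches of $v^{X,0}$ is close to $p$ or to $-p$.

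Projecting $v^{X,s}\otimes v^{X,s}$ thus defines a continuous map $\mathcal U\to\mathcal P/\pm$. Since $\mathcal U$ is simply connected, it lifts to a continuous map $p:\mathcal U\to\mathcal P$. For $X\in B_\varrho\setminus\B$, exactly one branch of $v$ near $X$ has its rescaling close to $p(X,0)$. By continuity, the same branch is selected at all nearby points. We obtain a smooth function $v_1$ on $B_\varrho\setminus\B$ with $v=\{\pm v_1\}$, and we extend it by zero on $\B$.

In cases (b) and (c), $v_1$ is $C^1$, because $v$ is $C^1$ and $v$, $Dv$ vanish on $\B$. In case (a), $v_1$ is continuous, vanishes on $\B$ and has finite energy off $\B$, so it lies in $W^{1,2}$. It minimizes energy because $v$ does, and so it is harmonic. In every case $u=\{u_a+v_1,u_a-v_1\}$ with $C^1$ branches near $0$. This contradicts $0\in\B$. \qed

\section{Decay of the excess and proof of Theorem \ref{thm:decay}}

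From now on $\alpha-1/2$ is an integer, and we fix $\gamma=1/4$. An \emph{odd} function is a function of $(r,\theta,y)$, $r>0$, which changes sign under $\theta\mapsto\theta+2\pi$. It represents a symmetric two-valued function on $\R^n\setminus S$.

\medskip
\noindent\textbf{Models.} A \emph{model} is a function $\{\pm\re(c\zeta^\alpha)\}$, where $c\in\C^m\setminus\{0\}$ and $\zeta$ is the composition of $z$ with a rigid motion. If $\alpha=1/2$ we also require $c\cdot c=0$. Its \emph{axis} is $\{\zeta=0\}$. The models form a finite dimensional manifold. Near $\varphi=\re(cz^\alpha)$ they are parametrized by
\begin{equation}\label{eq:chart}
(\tilde c,\ell)\mapsto\re\Big(\tilde c\,\big(z+\ell(y)-\tfrac14(D\ell\cdot D\ell)\bar z\big)^\alpha\Big),
\end{equation}
where $\tilde c$ is near $c$ (with $\tilde c\cdot\tilde c=0$ if $\alpha=1/2$), and $\ell$ is a small complex valued affine function of $y$. The tangent space at $\varphi$ is
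\[
T=\big\{\re\big(c'z^\alpha+c\,\ell(y)z^{\alpha-1}\big)\ :\ \ell\text{ affine},\ c'\in\C^m,\text{ and }c\cdot c'=0\text{ if }\alpha=1/2\big\}.
\]
By analytic continuation, a model is determined by its restriction to any ball. Likewise an element of $T$ vanishes on a ball only if $c'=0$ and $\ell=0$. So for models near $\varphi$, the distance between their parameters is comparable to their $C^1$ distance on any fixed ball away from $S$.

For an integer $p\geq1$ put $\Delta_p=\partial_r^2+(p-1)r^{-1}\partial_r+\Delta_y$. This is the Laplacian on $\R^p\times\R^{n-2}$ acting on functions of $(r,y)$. As in Weinstein's axially symmetric potential theory \cite{Wei}, we will use the identity
\begin{equation}\label{eq:lift}
\Delta\big(z^\kappa P(r,y)\big)=z^\kappa\Delta_{2\kappa+2}P,\qquad \kappa=-\tfrac12,\tfrac12,\tfrac32,\ldots
\end{equation}
The Fourier mode of an odd function $w$ which describes the displacement of the axis is
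\[
G[w](r,y)=\frac{r^{1-\alpha}}{\pi|c|^2}\int_0^{2\pi}\bar c\cdot w\;e^{-i(\alpha-1)\theta}\,d\theta .
\]
We have $G[\re(c\,P(r,y)z^{\alpha-1})]=P$ and $G[\Delta w]=\Delta_{2\alpha}G[w]$. If $\alpha=1/2$, then $G[\re(c'z^{1/2})]=r\,\overline{c\cdot c'}/|c|^2$, and an integration by parts in $\theta$ shows that the derivative of $\Res$ at $\varphi$ is
\begin{equation}\label{eq:linres}
w\mapsto 2\oint_{|z|=r}\varphi_z\cdot w_z\,dz=\frac{\pi i}4|c|^2\,\partial_r\overline{G[w]} .
\end{equation}
Finally put $U(y_0,s)=\{s/3<r<2s/3,\ |y-y_0|<s/2\}$.

\begin{lemma}[Liouville theorem]\label{lem:liouville}
Let $w$ be an odd harmonic function. Suppose that for all $y_0\in\R^{n-2}$ and $s>0$ there is $\tau\in T$ such that
\[
|w-\tau|\leq Cs^\alpha(1+s)^\gamma\qquad\text{on }U(y_0,s),
\]
with $C$ independent of $y_0$ and $s$. If $\alpha=1/2$, suppose also that $\partial_rG[w](r,\cdot)\to0$ in the sense of distributions as $r\to0$. Then $w\in T$.
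\end{lemma}

\begin{proof}
Put $G=G[w]$ and $w^\perp=w-\re(c\,Gz^{\alpha-1})$. Then $\Delta_{2\alpha}G=0$, $\Delta w^\perp=0$ and $G[w^\perp]=0$. For an element of $T$, the corresponding functions are $\ell(y)$ and $\re(c'z^\alpha)$. Interior estimates for $w-\tau$ on $U(y,2r)$ therefore give
\begin{gather}
|\partial_rG|+r|D^2G|\leq C(1+r)^\gamma,\label{eq:L1}\\
|r\partial_rw^\perp-\alpha w^\perp|+r|D_yw^\perp|\leq Cr^\alpha(1+r)^\gamma .\label{eq:L2}
\end{gather}

Integrating \eqref{eq:L1}, first along $r=1$ and then in $r$, gives $|G|\leq C(1+r+|y|)^2$. So $G$ extends to a harmonic function on $\R^{2\alpha}\times\R^{n-2}$. Indeed, for $2\alpha\geq3$ the set $\{r=0\}$ is removable, and for $2\alpha=1$ the extra hypothesis says that the even reflection of $G$ is weakly harmonic. Hence $G$ is a polynomial in $(r^2,y)$. By \eqref{eq:L1} its Hessian tends to zero as $r\to\infty$, so $G$ is an affine function of $y$.

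In the same way, \eqref{eq:L2} gives $|w^\perp|\leq Cr^\alpha(1+|y|+|\log r|+r^\gamma)$. For $\kappa=\frac12,\frac32,\ldots$ let $r^\kappa P(r,y)$ be the coefficient of $e^{i\kappa\theta}$ in $w^\perp$. By \eqref{eq:lift}, $P$ is harmonic on $\R^{2\kappa+2}\times\R^{n-2}$ off $\{r=0\}$. This set is removable, because $P=o(r^{-2\kappa})$ near it. So $P$ is a harmonic polynomial, and \eqref{eq:L2} gives
\[
|r\partial_rP+(\kappa-\alpha)P|+r|D_yP|\leq Cr^{\alpha-\kappa}(1+r)^\gamma .
\]
In particular $D_yP$ is bounded in $y$, hence independent of $y$. A radial harmonic polynomial is constant, so $D_yP$ is constant, and then $P$ is an affine function of $y$ alone. Let $r\to0$ if $\kappa<\alpha$, and $r\to\infty$ if $\kappa\geq\alpha$. We find that $P=0$ for $\kappa\neq\alpha$ and that $P$ is constant for $\kappa=\alpha$. Thus $w^\perp=\re(c'z^\alpha)$. If $\alpha=1/2$, then $G[w^\perp]=0$ gives $c\cdot c'=0$.
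\end{proof}

\noindent\textbf{The excess.} Let $U_{Y,\rho}=\{X\in B_1:\dist(X,\B_{Y,\rho})\geq1/4\}$, and define
\[
E(Y,\rho)=\rho^{1/2}+\inf_\psi\ \sup_{U_{Y,\rho}}\ \min_\pm\big(|v_{Y,\rho}\mp\psi|+|Dv_{Y,\rho}\mp D\psi|\big).
\]
The infimum is over the models $\psi$ whose axis contains the origin. Choose such a model $\psi_{Y,\rho}$ for which the supremum is at most $E(Y,\rho)$. The gradient of a model does not vanish off its axis. So $C^1$ closeness to a model pairs the branches continuously, and differences such as $v_{Y,\rho}-\psi_{Y,\rho}$ are well defined up to an overall sign.

By Lemma \ref{lem:blowup}, $E(Y,\rho)\to0$ as $(Y,\rho)\to0$, and the models $\psi_{Y,\rho}$ stay in a compact set. If $v_{Y_j,\rho_j}\to\varphi$, then $\psi_{Y_j,\rho_j}\to\varphi$.

To compare $\psi_{Y',\rho'}$ with $\psi_{Y,\rho}$, we express it in the variables and the normalization of $v_{Y,\rho}$. In case (c) this change of variables is a similarity only up to the factor $\Lambda_{Y'}^{-1}\Lambda_Y=\Id+O(|Y-Y'|)$. We omit that factor. When $|Y-Y'|=O(\rho)$, the resulting error is absorbed by the term $\rho^{1/2}$ in $E$.

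\begin{lemma}\label{lem:compare}
Let $(Y,\rho)$ be near $0$, and suppose that $Y'\in\B$, $|Y'-Y|\leq\rho/10$ and $\rho/2\leq\rho'\leq\rho$. Then the parameters of $\psi_{Y',\rho'}$ and $\psi_{Y,\rho}$ differ by at most $C(E(Y,\rho)+E(Y',\rho'))$.
\end{lemma}

\begin{proof}
If not, there is a sequence with $(Y,\rho)\to0$ along which the constant tends to infinity. We may assume that $v_{Y,\rho}\to\varphi=\re(cz^\alpha)$. Both models are within $C(E(Y,\rho)+E(Y',\rho'))$ of $v_{Y,\rho}$ in $C^1$ on the ball of radius $1/50$ about $(z,y)=(1/3,0)$, and so both converge to $\varphi$. Their $C^1$ distance on this ball then controls the distance between their parameters, a contradiction.
\end{proof}

\begin{prop}\label{prop:decay}
For $(Y,\rho)$ near $0$ we have $E(Y,\rho)\leq C\rho^\gamma$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of points and scales.} For small $\varrho>0$ and any $\delta>0$, the quantity
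\[
M(\varrho,\delta)=\sup\Big\{E(Y,\rho)\Big(\frac{\varrho-|Y|}{\rho+\delta}\Big)^\gamma\ :\ Y\in\B\cap B_\varrho,\ 0<\rho<\varrho\Big\}
\]
is finite. It suffices to find $\varrho$ such that $M(\varrho,\delta)\leq1$ for all $\delta$. If there is none, take $\varrho_j\to0$ and $\delta_j$ with $M(\varrho_j,\delta_j)>1$, and choose $(Y_j,\rho_j)$ attaining more than half of this supremum. Put $\eps_j=E(Y_j,\rho_j)$. Then $\eps_j\to0$, so $(\varrho_j-|Y_j|)/\rho_j\to\infty$. Also $\eps_j\geq\rho_j^\gamma/2$, so $\rho_j^{1/2}=o(\eps_j)$. For every $R$ and all large $j$, the choice of $(Y_j,\rho_j)$ gives
\begin{equation}\label{eq:max}
E(Y,s\rho_j)\leq3(1+s)^\gamma\eps_j\qquad\text{for }Y\in\B\cap B_{R\rho_j}(Y_j),\ 0<s\leq R .
\end{equation}
We use the notation of Lemma \ref{lem:blowup}. After rotating and passing to a subsequence, we have $\psi_j:=\psi_{Y_j,\rho_j}=\re(c_jz^\alpha)$, $c_j\to c$, $v_j\to\varphi=\re(cz^\alpha)$ and $\B_j\to S$. Put $w_j=(v_j-\psi_j)/\eps_j$.

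\emph{Step 2: the limit.} Fix $y_0$ and $s$. Choose $Z_j\in\B_j$ with $Z_j\to(0,y_0)$, taking $Z_j=0$ if $y_0=0$. Let $\psi_j'$ be the model chosen for the corresponding point $Y_j'\in\B$ and the scale $s\rho_j$, expressed in the variables of $v_j$. Since $h(Y_j',s\rho_j)/h(Y_j,\rho_j)\to s^\alpha$, \eqref{eq:max} gives
\[
|v_j-\psi_j'|\leq Cs^\alpha(1+s)^\gamma\eps_j\qquad\text{on }U(y_0,s)
\]
for large $j$, with $C$ independent of $y_0$ and $s$. We can pass from $(Y_j,\rho_j)$ to $(Y_j',s\rho_j)$ in a bounded number of steps of the kind allowed in Lemma \ref{lem:compare}: increase the scale, move the center, and decrease the scale. So the parameters of $\psi_j'$ and $\psi_j$ differ by at most $C(y_0,s)\eps_j$, and a subsequence of $(\psi_j'-\psi_j)/\eps_j$ converges to some $\tau\in T$.

It follows that $w_j$ is locally bounded off $S$. By \eqref{eq:rescaled} and $\rho_j^{1/2}=o(\eps_j)$, a subsequence converges smoothly off $S$ to an odd harmonic function $w$. This function satisfies the first hypothesis of Lemma \ref{lem:liouville}.

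\emph{Step 3: the boundary condition when $\alpha=1/2$.} Here we are in case (a). Fix $\eta\in C_c^\infty(\R^{n-2})$. In this step $j$ is large and constants may depend on $\eta$. Let $X$ be a point of $K=\{r<1/2,\ y\in\spt\eta\}$ outside $\B_j$, and consider the model chosen for the nearest point of $\B_j$ and the scale $2d_j(X)$. It approximates $v_j$ at $X$ with relative error $C\eps_j$, by \eqref{eq:max}. By Lemma \ref{lem:compare} and \eqref{eq:max}, the axis turns by at most $C\eps_j$ each time the scale is halved. So the axis of this model makes an angle at most $C\eps_j\log(4/d_j(X))$ with $S$. Using \eqref{eq:growth} and \eqref{eq:pointwise} with $\delta=1/10$, we obtain
\[
|Dv_j||D_yv_j|\leq C\eps_j\log(4/d_j)\,d_j^{-6/5}\leq C\eps_jd_j^{-5/4}\qquad\text{on }K\setminus\B_j .
\]

Next we bound the size of neighborhoods of $\B_j$. Given $\vartheta\in(0,1)$, Lemma \ref{lem:blowup} shows that for $(Y,\rho)$ near $0$ the set $\B\cap B_\rho(Y)$ lies within $\vartheta\rho$ of an $(n-2)$-plane. It is then covered by $C(n)\vartheta^{2-n}$ balls of radius $\vartheta\rho$ centered on $\B$. Fix $\vartheta$ with $C(n)\leq\vartheta^{-1/4}$ and iterate. We find that $K\cap\{d_j<t\}$ has volume at most $Ct^{7/4}$, so $\int_Kd_j^{-3/2}\leq C$. By H\"older's inequality,
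\[
\int_{K\cap\{r<s\}}|Dv_j||D_yv_j|\leq C\eps_js^{1/3}.
\]

Now fix $s<1/2$ and apply \eqref{eq:flux} to $v_j$. The last term there is $O(\eps_j^2)$, and $\Res[\psi_j]=0$ because $c_j\cdot c_j=0$. Divide by $\eps_j$, let $j\to\infty$ and use \eqref{eq:linres}. The result is
\[
\Big|\int\eta\,\partial_r\overline{G[w]}(s,y)\,dy\Big|\leq Cs^{1/3},
\]
which gives the second hypothesis of Lemma \ref{lem:liouville}.

\emph{Step 4: the contradiction.} By Lemma \ref{lem:liouville}, $w=\re(c'z^\alpha+c\,\ell(y)z^{\alpha-1})\in T$. When $y_0=0$, the models $\psi_j'$ of Step 2 have axes through the origin, so the limits $\tau$ satisfy $G[\tau](r,0)=0$. Hence
\[
|\ell(0)|=|G[w-\tau](s/2,0)|\leq Cs(1+s)^\gamma\qquad\text{for all }s>0,
\]
and $\ell(0)=0$. In \eqref{eq:chart}, take the affine function $\eps_j\ell/\alpha$ and an admissible coefficient $\tilde c=c_j+\eps_jc'+o(\eps_j)$. This model has its axis through the origin, and it equals $\psi_j+\eps_jw+o(\eps_j)=v_j+o(\eps_j)$ in $C^1(U_{Y_j,\rho_j})$. So $\eps_j\leq\rho_j^{1/2}+o(\eps_j)=o(\eps_j)$, which is impossible.
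\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
In the original variables and normalization, write $\psi_{Y,\rho}$ as $\re(c_{Y,\rho}\zeta_{Y,\rho}^\alpha)$, with $\zeta_{Y,\rho}(Y)=0$ and $|D\zeta_{Y,\rho}|$ comparable to $1$. Then $|c_{Y,\rho}|$ is comparable to $\rho^{-\alpha}h(Y,\rho)$. By Lemma \ref{lem:compare} and Proposition \ref{prop:decay}, we can choose these representations so that halving $\rho$ changes $D\zeta_{Y,\rho}$ by $O(\rho^\gamma)$ and $c_{Y,\rho}$ by $O(\rho^\gamma|c_{Y,\rho}|)$. So they converge at the rate $\rho^\gamma$ to a function $\psi_Y=\re(c_Y\zeta_Y^\alpha)$. The coefficient $|c_Y|$ is bounded above and below uniformly for $Y$ near $0$, and $c_Y\cdot c_Y=0$ if $\alpha=1/2$. In particular $h(Y,\rho)$ is comparable to $\rho^\alpha$, so $\N(Y)=\alpha$. Interior estimates for \eqref{eq:rescaled} give, for all $j\geq0$,
\begin{equation}\label{eq:asymp}
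|D^j(v-\psi_Y)(X)|\leq C_j|X-Y|^{\alpha+\gamma-j}\qquad\text{whenever }d(X)\geq|X-Y|/2 .
\end{equation}
Next apply Lemma \ref{lem:compare} to $Y$ and $Y'$ at the scale $10|Y-Y'|$. For suitably matched representations, it gives
\begin{equation}\label{eq:holder}
|c_Y-c_{Y'}|+|D\zeta_Y-D\zeta_{Y'}|\leq C|Y-Y'|^\gamma,\qquad|\zeta_Y(Y')|\leq C|Y-Y'|^{1+\gamma}.
\end{equation}
To get the asymptotic estimate of the theorem at a general point $X$, apply \eqref{eq:asymp} at the branch point $Y'$ nearest to $X$, and replace $\psi_{Y'}$ by $\psi_Y$ using \eqref{eq:holder}.

Rotate so that $\psi_0=\varphi=\re(cz^\alpha)$. By \eqref{eq:holder}, the projection of $\B$ to $S$ is injective near $0$. Its image contains a neighborhood of $0$ in $S$. Indeed, for $|y|<s$ with $s$ small, \eqref{eq:asymp} with $Y=0$ shows that the branches of $v$ are exchanged around the circle $\{r=s\}\times\{y\}$, so the disk bounded by this circle meets $\B$. Thus near $0$ the set $\B$ is a graph $\{z=g(y)\}$. By \eqref{eq:holder}, $g\in C^{1,\gamma}$, $g(0)=0$, $Dg(0)=0$, and the tangent plane at $Y$ is $\{\zeta_Y=0\}$.
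\end{proof}

\section{Schauder estimate for the linearized system}\label{sec:linear}

If $n=2$, Theorem \ref{thm:decay} says that $0$ is isolated in $\B$, and nothing remains to be proved. So let $n\geq3$. We keep $\varphi=\re(cz^\alpha)$ and the operator $G$, and we fix the integer $\nu=\alpha+7/2$.

\medskip
\noindent\textbf{Function spaces.} Let $Q=\{r<3,\ |y|<3\}$ and $Q'=\{r\leq2,\ |y|\leq2\}$. For functions on $Q\setminus S$ which are single-valued or odd, let $\sW^j_\beta$ be the usual weighted H\"older space, with norm
\[
|f|_{j,\beta}=\sum_{i\leq j}\sup r^{i-\beta}|D^if|+\sup_X r(X)^{j+\gamma-\beta}[D^jf]_{\gamma;\,B_{r(X)/2}(X)\cap Q}.
\]
For $j\geq1$ let $\sH^j_\beta$ be the space with norm
\[
\|f\|_{j,\beta}=|f|_{j,\beta}+|D_yf|_{j-1,\beta-1+\gamma}+|r\partial_rf-\beta f|_{j-1,\beta+\gamma}.
\]
Its elements are homogeneous of degree $\beta$ in $z$ to leading order. By the Leibniz rule, the following inclusions and maps are bounded:
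\begin{equation}\label{eq:calculus}
\sW^j_{\beta+\gamma}\subset\sH^j_\beta\subset\sW^j_\beta,\qquad
D:\sH^{j+1}_\beta\to\sH^j_{\beta-1},\qquad
\sH^j_\beta\cdot\sH^j_{\beta'}\subset\sH^j_{\beta+\beta'},\qquad
\sW^j_\beta\cdot\sW^j_{\beta'}\subset\sW^j_{\beta+\beta'}.
\end{equation}
For $f\in\sH^j_\beta$, the derivatives of $r^{-\beta}f$ in $r$ and $y$ are $O(r^{\gamma-1})$. So the \emph{trace} $f^0(\theta,y)=\lim_{r\to0}r^{-\beta}f$ exists, and
\begin{equation}\label{eq:trace}
\|f^0(\theta,\cdot)\|_{C^\gamma}+r^{-\gamma}|r^{-\beta}f-f^0|\leq C\|f\|_{j,\beta}.
\end{equation}
Let $\sY$ be the space of single-valued functions $A\in C^1(Q)$ for which $\|A\|_{\sY}=\|A\|_{C^1}+|D^2A|_{\nu-2,\gamma-1}$ is finite. For such $A$ we have $DA\in\sH^{\nu-1}_0$ and $D^2A\in\sW^{\nu-2}_{\gamma-1}\subset\sH^{\nu-2}_{-1}$.

We extend functions $q$ of $y$ by mollifying at scale $r$:
\[
\E q(r,y)=\chi(r)\int q(y+ry')\,m_0(y')\,dy' .
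\]
Here $m_0\in C_c^\infty(B_1^{n-2})$ is even with integral $1$, and $\chi$ is a smooth cutoff equal to $1$ near $0$ and to $0$ for $r\geq1$. We will use the standard bounds
\begin{equation}\label{eq:ext}
\begin{gathered}
|\E q-q|+r^j|D^j\E q|\leq C_jr^\gamma\|q\|_{C^\gamma}\quad(j\geq1),\\
\|\E q\|_{C^1}+r^{-\gamma}|\partial_r\E q|+r^{j-1-\gamma}|D^j\E q|\leq C_j\|q\|_{C^{1,\gamma}}\quad(j\geq2).
\end{gathered}
\end{equation}
In particular $\E$ maps $C^{1,\gamma}(\overline B{}^{n-2}_4)$ boundedly to $\sY$.

\begin{lemma}\label{lem:potential}
Let $p\geq1$. Let $f$ be a $C^1$ function on $\R^p\times\R^{n-2}$, supported in a fixed ball, and let $r$ be the norm of the first variable. If $f$ is $C^2$ and $|\Delta f|\leq r^{\gamma-1}$ where $r>0$, then $\|f\|_{C^{1,\gamma}}\leq C$.
\end{lemma}

\begin{proof}
Let $l=p+n-2\geq2$. Since $f$ is $C^1$, the distribution $\Delta f$ has no singular part, and $\int_{B_s(X)}|\Delta f|\leq Cs^{l-1+\gamma}$ for every ball. The gradient $Df$ is the convolution of $\Delta f$ with the gradient of the Newtonian kernel. For $s=|X-X'|$, summing over dyadic annuli gives
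\[
|Df(X)-Df(X')|\leq C\sum_{i\leq0}(2^is)^\gamma+Cs\sum_{i>0}(2^is)^{\gamma-1}\leq Cs^\gamma .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:odd}
Let $\beta=\alpha-1+\gamma$ or $\beta=\alpha+\gamma$. If $W\in\sW^{\nu-1}_\beta$ is odd and supported in $Q'$, then $|W|_{\nu-1,\beta}\leq C|\Delta W|_{\nu-3,\beta-2}$.
\end{lemma}

\begin{proof}
We may assume that $|\Delta W|_{\nu-3,\beta-2}\leq1$. Write $\langle f\rangle(r,y)$ for the root mean square of $f$ in $\theta$. For odd $f$, Wirtinger's inequality gives $\langle f\rangle\leq2\langle\partial_\theta f\rangle$.

The number $j=\beta+1/4$ is an integer with $0\leq j\leq\nu-3$. The function $D^jW$ is odd and is $O(r^{-1/4})$, and $|\Delta D^jW|\leq Cr^{-9/4}$. Put $M=\langle D^jW\rangle$. Computing $\Delta_2(M^2)$ and using Wirtinger's inequality, we find
\[
\Delta_2M-\frac M{4r^2}\geq-Cr^{-9/4}\qquad\text{where }M>0 .
\]
The operator on the left annihilates $r^{-1/2}$ and sends $r^{-1/4}$ to $-\frac3{16}r^{-9/4}$. For $\eps>0$, the function $M-\frac{16}3Cr^{-1/4}-\eps r^{-1/2}$ is negative for small $r$ and outside $Q'$, and it cannot have a positive interior maximum. Hence $M\leq\frac{16}3Cr^{-1/4}$. Applying Wirtinger's inequality $j$ times gives $\langle W\rangle\leq(2r)^jM\leq Cr^\beta$. The interior Schauder estimates on the balls $B_{r(X)/2}(X)$, with the $L^2$ norm on the right side, complete the proof.
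\end{proof}

\noindent\textbf{The linearized system.} Let $\mathbf X$ be the Banach space of triples
\[
(q,V,A)\in C^{1,\gamma}(\overline B{}^{n-2}_4;\C)\times\sH^\nu_\alpha\times\sY,
\]
where $V$ and $A$ take values in $\R^m$ and $V$ is odd. These will be the variations of the branch set, of the symmetric part and of the average. Let $\mathbf X_0$ be the closed subspace on which $q$ is supported in $\{|y|\leq1\}$ and $V,A$ are supported in $Q'$. Define
\begin{equation}\label{eq:L}
L(q,V,A)=\Big(\Delta\big(V-\re(\alpha c\,\E q\,z^{\alpha-1})\big),\ \ \Delta A,\ \ \frac{\pi i}4|c|^2\lim_{r\to0}\partial_r\overline{G[V]}\Big),
\end{equation}
with values in $\mathbf Z=\sH^{\nu-2}_{\alpha-2}\times\sW^{\nu-2}_{\gamma-1}\times C^\gamma(B_3^{n-2})$. The third component is present only if $\alpha=1/2$. The unknown $A$ and the second component are present only in case (c).

\begin{prop}\label{prop:linear}
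For $(q,V,A)\in\mathbf X_0$ we have $\|(q,V,A)\|_{\mathbf X}\leq C\|L(q,V,A)\|_{\mathbf Z}$.
\end{prop}

\begin{proof}
Assume that $\|L(q,V,A)\|_{\mathbf Z}\leq1$, and let $f$ be the first component of $L(q,V,A)$.

\emph{The average.} Lemma \ref{lem:potential} with $p=2$ bounds $A$ in $C^{1,\gamma}$. To bound $\|A\|_{\sY}$, apply the interior Schauder estimates on each ball $B_{r(X)/2}(X)$ to $A$ minus its first order Taylor polynomial at $X$.

\emph{The branch set.} The function $P=G[V]-\alpha\E q$ satisfies $\Delta_{2\alpha}P=G[f]$, and $G[f]$ is bounded in $\sH^{\nu-2}_{-1}$. Also $G[V]\in\sH^\nu_1$; let $b(y)$ be its trace. By the definition of $\sH^\nu_1$ and by \eqref{eq:ext},
\[
\partial_rP=b+O(r^\gamma),\qquad D_yP=-\alpha Dq+O(r^\gamma),\qquad|\partial_r^2P|+|D_y^2P|=O(r^{\gamma-1}),
\]
with constants which for the moment may depend on $q$ and $V$. Hence the trace of $G[f]$ is $(2\alpha-1)b$. If $\alpha>1/2$, then \eqref{eq:trace} gives $\|b\|_{C^\gamma}\leq C$. If $\alpha=1/2$, the third component of $L$ gives the same bound. By \eqref{eq:trace} and \eqref{eq:ext}, each of $G[f]$ and $\Delta_{2\alpha}(r\E b)$ differs from $(2\alpha-1)b/r$ by at most $Cr^{\gamma-1}$. Therefore
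\[
|\Delta_{2\alpha}(P-r\E b)|\leq Cr^{\gamma-1}.
\]
The radial derivative of $P-r\E b$ vanishes at $r=0$, so it is a compactly supported $C^1$ function on $\R^{2\alpha}\times\R^{n-2}$. Its restriction to $\{r=0\}$ is $-\alpha q$. Lemma \ref{lem:potential} with $p=2\alpha$ gives $\|q\|_{C^{1,\gamma}}\leq C$.

\emph{The symmetric part.} Since $z^{\alpha-1}$ is harmonic, the bound on $q$ and \eqref{eq:calculus} give $\|\Delta V\|_{\nu-2,\alpha-2}\leq C$. Lemma \ref{lem:odd}, applied to $D_yV$, gives $|D_yV|_{\nu-1,\alpha-1+\gamma}\leq C$. Next,
\[
\Delta(r\partial_rV-\alpha V)=\big(r\partial_r-(\alpha-2)\big)\Delta V-2\Delta_yV ,
\]
and the right side is now bounded in $\sW^{\nu-3}_{\alpha-2+\gamma}$. Lemma \ref{lem:odd} gives $|r\partial_rV-\alpha V|_{\nu-1,\alpha+\gamma}\leq C$. Integrating $\partial_r(r^{-\alpha}V)$ inward from $r=2$ gives $|V|\leq Cr^\alpha$, and then the interior Schauder estimates give $|V|_{\nu,\alpha}\leq C$.
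\end{proof}

\section{Higher regularity and proof of Theorem \ref{thm:analytic}}

We have not shown that $L$ is onto, and we do not need to. The following form of Cauchy's method of majorants takes the place of the implicit function theorem.

\begin{lemma}\label{lem:abstract}
Let $\mathbf X_0$ and $\mathbf Z$ be Banach spaces, and let $\mathcal F:\R^l\times\mathbf X_0\to\mathbf Z$ be a continuous polynomial with $\mathcal F(0,0)=0$. Suppose that there are a ball $\mathbf B$ about $0$ in $\mathbf X_0$ and a constant $C_0$ such that, for all small $t$,
\begin{equation}\label{eq:inj}
\|w-w'\|\leq C_0\|\mathcal F(t,w)-\mathcal F(t,w')\|\qquad\text{for }w,w'\in\mathbf B .
\end{equation}
If $w_t\in\mathbf B$ satisfies $\mathcal F(t,w_t)=0$ for all small $t$, then $t\mapsto w_t$ is real analytic near $0$.
\end{lemma}

\begin{proof}
Write $\mathcal F(t,w)=L_0w-P(t,w)$, where $L_0=D_w\mathcal F(0,0)$. Each monomial of $P$ contains a factor of $t$ or is at least quadratic in $w$. By \eqref{eq:inj} we have $\|w\|\leq C_0\|L_0w\|$, so $L_0$ has closed range, and also $w_t=O(|t|)$.

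We claim that for each $j$ there is a polynomial $p_j$ of degree at most $j$ with $w_t=p_j(t)+O(|t|^{j+1})$. Take $p_0=0$. Given $p_j$, let $P_j$ be the Taylor polynomial of degree $j+1$ of $P(t,p_j(t))$. Then
\[
L_0w_t=P(t,w_t)=P_j(t)+O(|t|^{j+2}).
\]
In the quotient of $\mathbf Z$ by the range of $L_0$, the polynomial $P_j$ is $O(|t|^{j+2})$ and hence zero. So its coefficients lie in the range of $L_0$, and we can take $p_{j+1}=L_0^{-1}P_j$.

For a polynomial $p=\sum_\beta p_\beta t^\beta$ put $\|p\|_s=\sum_\beta\|p_\beta\|s^{|\beta|}$. The construction gives
\[
\|p_{j+1}\|_s\leq C\big(s+\|p_j\|_s^2\big)\qquad\text{whenever }s\leq1\text{ and }\|p_j\|_s\leq1,
\]
with $C$ independent of $j$. For a small fixed $s$, it follows by induction that $\|p_j\|_s\leq2Cs$ for all $j$. The $p_j$ are the partial sums of one power series, which therefore converges near $0$ to an analytic function $\hat w$. The analytic function $\mathcal F(t,\hat w(t))$ vanishes to infinite order at $0$, so it vanishes identically. By \eqref{eq:inj}, $w_t=\hat w(t)$ for small $t$.
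\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
\emph{Step 1: scaling.} For small $\lambda>0$, replace $g$, $v$ and $u_a$ by
\[
\lambda^{-1}g(\lambda\,\cdot),\qquad\lambda^{-\alpha}v(\lambda\,\cdot),\qquad\lambda^{-1}u_a(\lambda\,\cdot).
\]
On $B_{10}$ we now have $\|g\|_{C^{1,\gamma}}\leq C\lambda^\gamma$, and the constants in \eqref{eq:asymp} and \eqref{eq:holder} are $O(\lambda^\gamma)$. In cases (a) and (b) the equation is still $\Delta v=0$. In case (c) put $\sigma=\lambda^{\alpha-1}\leq\lambda^{1/2}$. Then \eqref{eq:system} becomes
\begin{equation}\label{eq:scaled}
\bar a^{ij}D_{ij}v+\sigma^{-1}\tilde a^{ij}D_{ij}u_a=0,\qquad
\bar a^{ij}D_{ij}u_a+\sigma\tilde a^{ij}D_{ij}v=0,
\end{equation}
where $\bar a\pm\tilde a=a(Du_a\pm\sigma Dv)$. Both $\bar a$ and $\sigma^{-1}\tilde a$ are polynomials in $(\sigma,Du_a,Dv)$. By (F2) and \eqref{eq:whitney}, $\|u_a\|_{C^1(B_{10})}\leq C\lambda$ and $|D^ju_a|\leq C_j\lambda^{1/2}d^{3/2-j}$ for $j\geq2$.

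\emph{Step 2: a polynomial map.} Fix $\eta\in C_c^\infty(B_1)$ with $\eta(0)=1$. For $t\in\R^{n-2}$ and $(q,V,A)\in\mathbf X$ put
\[
\Phi(z,y)=\big(z+\E q(r,y),\ y+t\eta(z,y)\big),\qquad\widehat V=\varphi+V .
\]
Pull the equations \eqref{eq:scaled} back by $\Phi$, with $\widehat V$ in place of $v\circ\Phi$ and $A$ in place of $u_a\circ\Phi$. In other words, replace $D$ by $(D\Phi)^{-T}D$. Then multiply by a power of $\det D\Phi$ to clear denominators. In cases (a) and (b), do the same with the single equation $\Delta v=0$. If $\alpha=1/2$, add as a last component the trace of $\Res[\widehat V]\in\sH^{\nu-1}_0$. Call the result $F(t,\sigma,q,V,A)$.

We claim that $F$ is a continuous polynomial with values in $\mathbf Z$. By \eqref{eq:calculus}, $D\Phi$ and $DA$ lie in the algebra $\sH^{\nu-2}_0$. In case (c) so does $D\widehat V$, since $\alpha-1\geq\gamma$. Every term in the first component is an element of this algebra times one of
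\[
D^2\widehat V,\qquad D\widehat V\,D^2\Phi,\qquad D\widehat V\,D^2A,
\]
and these lie in $\sH^{\nu-2}_{\alpha-2}$. Every term in the second component is an element of the algebra times one of
\[
D^2A,\qquad D^2\Phi,\qquad D\widehat V\,D^2\widehat V,
\]
and these lie in $\sW^{\nu-2}_{\gamma-1}$, since $2\alpha-3\geq0$ in case (c). The last component is a continuous quadratic map into $C^\gamma$ by \eqref{eq:trace}. This proves the claim.

We have $F(0)=0$. The derivative of $F$ in $(q,V,A)$ at the origin is the operator $L$ of \eqref{eq:L}. Indeed, the first variation of $\widehat V\circ\Phi^{-1}$ is $V-\re(\alpha c\,\E q\,z^{\alpha-1})$, the coefficients in \eqref{eq:scaled} contribute nothing because $Da(0)=0$, and the last component is given by \eqref{eq:linres}. By Proposition \ref{prop:linear} and the continuity of $DF$, there are $\eps_0>0$ and $C_0$ such that
\begin{equation}\label{eq:Finj}
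\|p-p'\|_{\mathbf X}\leq C_0\|F(t,\sigma,p)-F(t,\sigma,p')\|_{\mathbf Z}
\end{equation}
whenever $|t|$, $|\sigma|$, $\|p\|_{\mathbf X}$, $\|p'\|_{\mathbf X}$ are less than $\eps_0$ and $p-p'\in\mathbf X_0$. These constants do not depend on $\lambda$.

\emph{Step 3: a family of solutions.} For small $t$ put $g_t(y)=g(y+t\eta(0,y))$, and let $\Phi_t$ be the map $\Phi$ with $q=g_t$. It is $C^1$ close to the identity, and it maps $S$ onto $\B$ in the region considered, because
\[
\Phi_t(0,y)=\big(g(y+t\eta(0,y)),\ y+t\eta(0,y)\big).
\]
Define
\[
p_t=\big(g_t,\ v\circ\Phi_t-\varphi,\ u_a\circ\Phi_t\big),
\]
where we take the branch of $v\circ\Phi_t$ which is close to $\varphi$, as the next paragraph allows. Put $\eps=\lambda^\gamma+|t|$. We claim that $\|p_t\|_{\mathbf X}\leq C\eps$.

For the first and third entries this follows from Step 1 and \eqref{eq:ext}. For the second, fix $X=(z,y)\in Q\setminus S$ and put $Y=\Phi_t(0,y)$. Let $\psi^y$ be the composition of $\psi_Y$ with the first order Taylor polynomial of $\Phi_t$ at $(0,y)$. That polynomial maps $S$ to the tangent plane $\{\zeta_Y=0\}$. So $\psi^y=\re(c_Y\ell_y(z)^\alpha)$ for a real linear function $\ell_y:\C\to\C$, and $\psi^y$ is annihilated by $D_y$ and by $r\partial_r-\alpha$. Both $d(\Phi_t(X))$ and $|\Phi_t(X)-Y|$ equal $(1+O(\eps))r$, so \eqref{eq:asymp} applies at $\Phi_t(X)$. Together with \eqref{eq:ext} and \eqref{eq:holder}, it gives at the point $X$
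\[
|D^j(v\circ\Phi_t-\psi^y)|\leq C_j\eps\,r^{\alpha+\gamma-j},\qquad|D^j(\psi^y-\varphi)|\leq C_j\eps\,r^{\alpha-j}\qquad(j\geq0).
\]
Hence $\|v\circ\Phi_t-\varphi\|_{\nu,\alpha}\leq C\eps$, which proves the claim.

Next, $F(t,\sigma,p_t)=0$. The differential equations hold by construction. If $\alpha=1/2$, the last component at $y$ is $\Res[\psi^y]$. Since $c_Y\cdot c_Y=0$, the function $\psi^y_z\cdot\psi^y_z$ is a constant multiple of $1/|\ell_y(z)|$. It is even in $z$, so its integral against $dz$ around a circle vanishes. Finally, $g_t=g$ for $|y|\geq1$ and $\Phi_t=\Phi_0$ outside $Q'$, so $p_t-p_0\in\mathbf X_0$.

\emph{Step 4: conclusion.} Fix $\lambda$ so small that $|\sigma|<\eps_0$ and $\|p_t\|_{\mathbf X}<\eps_0/4$ for all small $t$. By \eqref{eq:Finj}, Lemma \ref{lem:abstract} applies with
\[
\mathcal F(t,w)=F(t,\sigma,p_0+w),\qquad w_t=p_t-p_0,
\]
and with $\mathbf B$ the ball of radius $\eps_0/2$. So $t\mapsto p_t$ is real analytic near $0$. Evaluating its first and third entries at the origin, we see that
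\[
t\mapsto g(t)\qquad\text{and}\qquad t\mapsto u_a(g(t),t)
\]
are real analytic near $0$. These functions parametrize $\B$ and, in case (c), the part of $\mathcal M$ above it.

In case (c) we have worked in rotated coordinates. The analytic submanifold just found is tangent to $\mathcal M$, whose tangent planes are not vertical in the original coordinates. Its projection $\B_u$ is therefore also a real analytic submanifold near $Y_0$.
\end{proof}

\end{document}
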